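\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openproblem}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VPbar}{\overline{\mathsf{VP}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\per}{\mathrm{per}}

\title{A Subexponential Construction of a Near-Optimal Noether Normalization for the Closure of Small Algebraic Circuits}
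\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit form of Noether's Normalization Lemma. Consider the forms $\sum_{i<N}2^i z_i^{\pi}$, where $\pi$ ranges over primes that are at least $P\ge N$. We prove that any $k+\lfloor \log D/\log P\rfloor$ of them define a finite map on \emph{every} variety in $\C^N$ that is defined over $\Q$ and has dimension $k$ and degree $D$. This trade-off between number and degree is essentially optimal, and it has an analogue over finite fields. It follows that any hitting set for an explicit variety, however large, can be converted in deterministic polynomial time into a normalization with only $(1+\varepsilon)k$ parameters.

We combine this with the recently announced border lower bound for the permanent. For every explicit variety, including the orbit closure of the determinant and the variety underlying $\VPbar$, we construct $(1+o(1))k$ homogeneous parameters with integer coefficients and subexponential degree. The construction runs in deterministic time $2^{s^{o(1)}}$ and space $s^{o(1)}$, where $s$ is the size of the circuit defining the variety. Earlier deterministic constructions of polynomially many parameters took time $2^{\poly(s)}$. Within the same bounds we construct a hitting set for $\VPbar$ of polynomial size, whose points are real algebraic and have subexponential degree.

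The proof compares B\'ezout's inequality with the ramification of the prime $2$ in the field generated by a common zero.
\end{abstract}

\section{Introduction}\label{sec:intro}

How quickly can one write down a few polynomials that are guaranteed to normalize a given variety? We say that $g_1,\dots,g_K$ are a \emph{system of parameters} for a variety $W\subseteq\C^N$ if the coordinate ring of $W$ is a finitely generated module over the subring that they generate. If $W$ is a cone and the $g_j$ are homogeneous, this means that the origin is their only common zero on $W$. Necessarily $K\ge\dim W$, and Noether's Normalization Lemma (NNL) says that $\dim W$ random linear forms suffice. The problem is to remove the randomness.

Mulmuley \cite{Mul17} posed this problem for \emph{explicit varieties}, whose points are limits of the polynomials obtained by varying the constants in one small circuit. His main examples are the orbit closure $\Delta[\det,m]$ of the determinant and the variety of a universal circuit, which captures the class $\VPbar$. These varieties have polynomial dimension but lie in spaces of exponential dimension, and the goal is a system of polynomially many parameters. A set of inputs is a \emph{hitting set} for $W$ if no nonzero polynomial in $W$ vanishes on all of it. For a cone, the evaluations at the points of a hitting set are a system of parameters.

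Heintz and Schnorr \cite{HSc80} proved that a random set of polynomial size is a hitting set for $\VPbar$. Mulmuley gave a deterministic construction in exponential space, and Forbes and Shpilka \cite{FS18} brought the problem, and with it NNL, down to $\PSPACE$. Guo, Saxena and Sinhababu \cite{GSS19} extended the $\PSPACE$ bound to other fields. Three recent papers \cite{BSTW26,AHPS26,AGOS26}, building on \cite{AGS26}, placed the underlying certification problem in the counting hierarchy. In terms of deterministic time all of these bounds are $2^{\poly(s)}$, where $s$ is the circuit size. So is the cost of writing out doubly exponentially growing integers in place of generic numbers.

A second approach, also discussed in \cite{Mul17}, uses a hard polynomial and the generator of Kabanets and Impagliazzo \cite{KI04}. In November 2026 superpolynomial lower bounds for the permanent were announced by Anthropic and by OpenAI, the latter also for border complexity \cite{OAI26}; see Goel \cite{Goe26} for the consequences for identity testing. This approach yields a hitting set of subexponential \emph{size}, and hence subexponentially many parameters for a variety of polynomial dimension.

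What is missing is a deterministic way to pass from many parameters to few. For linear combinations there is a well-known obstacle, even in spaces of polynomial dimension. Consider the cone of $n\times n\times n$ tensors of border rank at most $n^2/4$. Its dimension is at most $3n^3/4$. Given fewer than $n^3$ rational linear parameters for it, Gaussian elimination would produce a tensor of border rank greater than $n^2/4$, and no efficient construction of such a tensor is known. The black-box linear constructions of Guo \cite{Guo21} and of Andrews and Garg \cite{AG26} output a list of candidate maps, and for varieties of exponential degree the list is exponentially long.

We show that this obstacle disappears once the parameters may be nonlinear. We can then arrange that every common zero has huge degree over $\Q$. Such a point cannot lie on the variety, and it is of no use as an explicit hard tensor.

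\subsection{Our results}

For a prime $\pi\ge N$ put
\[
 E_\pi(z_0,\dots,z_{N-1})\;=\;z_0^{\pi}+2z_1^{\pi}+4z_2^{\pi}+\dots+2^{N-1}z_{N-1}^{\pi}.
\]
Our first result is that these forms normalize all varieties at once.

\begin{theorem}[Explicit NNL]\label{thm:universal}
Let $1\le k\le K$, and let $N\le\pi_1<\dots<\pi_K$ be primes. Let $W\subseteq\C^N$ be a variety defined over $\Q$, of dimension at most $k$ and degree at most $D$. If
\[
 \pi_1\pi_2\cdots\pi_{K-k+1}>D,
\]
then $E_{\pi_1},\dots,E_{\pi_K}$ are a system of parameters for $W$. In particular, if $\pi_1\ge P\ge2$, then $K=k+\lfloor\log D/\log P\rfloor$ forms suffice.
\end{theorem}

There is no assumption on the size of the coefficients defining $W$, and forms of polynomial degree handle varieties of exponential degree. The trade-off is essentially the best possible: any $K<N$ rational forms of degree at most $\delta$ that work for all such $W$ satisfy $\delta^{K-k+1}>D$ (Proposition~\ref{prop:tight}). Norm forms give the same statement over finite fields (Remark~\ref{rem:finite}).

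Theorem~\ref{thm:universal} supplies the missing step from many parameters to few.

\begin{theorem}[Compressing a hitting set; informal version of Theorem~\ref{thm:compress}]\label{thm:compress-intro}
Fix $\varepsilon>0$. Given a rational hitting set $H$ for an explicit cone of size $s$ and a bound $k$ on its dimension, one can construct at most $(1+\varepsilon)k$ homogeneous parameters, of degree $\poly(s,|H|)$, in deterministic polynomial time.
\end{theorem}

If the ambient dimension is polynomial, the coordinates can replace the hitting set. So varieties of bounded border rank, and the variety of the universal circuit of any constant degree, are normalized with $(1+\varepsilon)k$ parameters in deterministic polynomial time (Corollary~\ref{cor:poly}).

The results so far use no lower bounds. The next two use the border lower bound of \cite{OAI26}, which we state as Theorem~\ref{thm:per}.

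\begin{theorem}[NNL in subexponential time; see Theorem~\ref{thm:main}]\label{thm:nnl-intro}
There is a deterministic algorithm that, given $n,k\le s$, runs in space $s^{o(1)}$ and time $2^{s^{o(1)}}$ and specifies $(1+o(1))k$ homogeneous forms with integer coefficients and degree $2^{s^{o(1)}}$. They are a system of parameters for every explicit variety of $n$-variate polynomials that has size at most $s$ and dimension at most $k$.

In particular, $(1+o(1))m^4$ parameters for $\Delta[\det,m]$, whose dimension is $m^4-2m^2+2$, can be constructed in time $2^{m^{o(1)}}$.
\end{theorem}

\begin{theorem}[Hitting sets for $\VPbar$; see Theorem~\ref{thm:main} and Corollary~\ref{cor:vpbar}]\label{thm:hit-intro}
Within the same bounds one can construct a hitting set of size $\poly(s)$ for the polynomials of degree at most $s$, in at most $s$ variables, that are limits of complex circuits of size $s$. For an explicit cone the size can be made $1+o(1)$ times the minimum possible. Each point has its coordinates in $\Z[2^{1/\pi}]$ for a single prime $\pi\le2^{s^{o(1)}}$.
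\end{theorem}

We stress what is not proved. Forbes and Shpilka asked whether a hitting set for $\VPbar$, with rational points of polynomial bit length, can be constructed in the polynomial hierarchy. We do not settle this, as our points are irrational. Theorem~\ref{thm:hit-intro} also gives no faster identity test than the one that already follows from \cite{KI04,OAI26}. Finally, Mulmuley asks for parameters of polynomial degree with polynomial-size specifications. We achieve this in Corollary~\ref{cor:poly}, but in Theorem~\ref{thm:nnl-intro} both quantities are subexponential.

By Proposition~\ref{prop:tight}, removing the last $o(k)$ parameters requires an argument that uses more about the variety than its dimension and degree.

\begin{openproblem}
Can exactly $\dim\Delta[\det,m]$ homogeneous parameters for $\Delta[\det,m]$, of subexponential degree and bit length, be constructed in deterministic subexponential time?
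\end{openproblem}

\subsection{Sketch of proof}

Suppose that $E_\pi(z)=0$ for a projective point $z$ with algebraic coordinates. At every place above $2$, two terms of the sum must have the same valuation, and this forces $\pi$ to divide the ramification index. Hence $\pi$ divides the degree of $z$ over $\Q$. A common zero of $E_{\pi_1},\dots,E_{\pi_K}$ therefore has degree at least $\pi_1\cdots\pi_K$.

Now suppose that a projective variety of dimension $k-1$ and degree $D$ contains common zeros. We can cut it down to the Galois orbit of one of them in $k-1$ steps. Each step uses one of the forms or a coordinate hyperplane. By B\'ezout's inequality the orbit has size at most $D$ times a product of at most $k-1$ of the primes. These primes cancel exactly against the lower bound, so the product of the remaining primes is at most $D$.

For $\VPbar$ we first restrict every polynomial to an explicit curve obtained from the permanent. This leaves subexponentially many coefficients, to which we apply Theorem~\ref{thm:universal}. The hitting set comes from the same argument, with the norm form of $\Q(2^{1/\pi})$ in place of $E_\pi$.

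Several ingredients have a history. Comparing the size of a Galois orbit with a B\'ezout bound is the method of Heintz and Sieveking \cite{HSi80} and Heintz and Morgenstern \cite{HM93} for proving lower bounds on polynomials with algebraic coefficients. Hitting sets of algebraic numbers were studied by Koiran \cite{Koi11}. Diagonal forms such as $E_\pi$, and norm forms, are the classical examples of forms without nontrivial zeros. Dvir, Koll\'ar and Lovett \cite{DKL14} used sums of powers with coprime exponents to construct variety evasive sets, with each exponent larger than the degree of the variety. Bruce and Erman \cite{BE19} analysed random nonlinear parameters over finite fields. The curve in Section~\ref{sec:curve} is a standard combination of \cite{NW94,KI04,Bur04}. Our contribution is the explicit normalization, with its sharp trade-off, and its use to reach nearly the minimum number of parameters and of points.

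\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:forms} studies the zeros of diagonal forms and norm forms. Section~\ref{sec:nnl} proves Theorem~\ref{thm:universal} and its optimality, and Section~\ref{sec:compress} applies it to explicit varieties. Section~\ref{sec:curve} constructs the curve, and Section~\ref{sec:main} gives the construction for $\VPbar$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{itemize}
\item $n$ is the number of variables of a polynomial, and $s$ bounds circuit size and degree.
\item $N$, $k$ and $D$ are the ambient dimension, the dimension and the degree of an affine variety.
\item $K$ is the number of parameters, and $\pi$ is always a prime.
\item $\F$ is a perfect field and $\Fbar$ is its algebraic closure.
\item For $z\in\PP^{N-1}(\Fbar)$, the field $\F(z)$ is generated by the ratios of the coordinates of $z$. The Galois orbit of $z$ has $[\F(z):\F]$ points.
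\item A \emph{form} is a homogeneous polynomial of positive degree. Logarithms are to base $2$.
\end{itemize}

\subsection{Varieties}

Varieties may be reducible. The degree of a variety is the sum of the degrees of its irreducible components over $\Fbar$. A variety defined over $\F$ is \emph{$\F$-irreducible} if these components form one Galois orbit. Every variety defined over $\F$ is the union of its $\F$-irreducible components. By the Nullstellensatz, a variety defined over $\Q$ has a complex point if and only if it has a point over $\overline{\Q}$.

\begin{fact}[B\'ezout; {\cite[Theorems I.7.2 and I.7.7]{Har77}}]\label{fact:bezout}
Let $V$ be a projective variety of pure dimension $t\ge1$, and let $h$ be a form that vanishes identically on no component of $V$. Then $V\cap\{h=0\}$ is nonempty, has pure dimension $t-1$, and has degree at most $\deg V\cdot\deg h$.
\end{fact}

For an affine variety $W\subseteq\Fbar^N$, let $W_\infty\subseteq\PP^{N-1}$ be the intersection of its projective closure with the hyperplane at infinity. It is the zero set of the top-degree homogeneous parts of the polynomials vanishing on $W$. It is defined over $\F$ if $W$ is. By Fact~\ref{fact:bezout}, $\dim W_\infty\le\dim W-1$ and $\deg W_\infty\le\deg W$. If $W$ is a cone, then $W_\infty$ is its projectivization.

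The following criterion goes back to Hilbert.

\begin{lemma}\label{lem:hilbert}
If the forms $g_1,\dots,g_K$ have no common zero on $W_\infty$, then they are a system of parameters for $W$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $W$, and let $J$ be the homogeneous ideal spanned by the top-degree parts of elements of $I$. By the Nullstellensatz there is an $e_0$ such that $J+(g_1,\dots,g_K)$ contains every monomial $u$ of degree $e\ge e_0$. Write $u=h+\sum_ja_jg_j$, where $h\in J$ is homogeneous of degree $e$ and $\deg a_j<e$. Modulo $I$, the polynomial $h$ equals a polynomial of degree less than $e$. By induction on $e$, the monomials of degree less than $e_0$ generate the coordinate ring as a module over the subring generated by the $g_j$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\varphi:\C^m\to\C^N$ be a polynomial map with rational coefficients and degree at most $b$, where $b\ge1$. Let $W$ be the closure of its image. Then $W$ is irreducible and defined over $\Q$, and $\deg W\le b^{\dim W}$.
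\end{lemma}

\begin{proof}
The ideal of $W$ is the kernel of $g\mapsto g\circ\varphi$, which gives the first two claims. Let $k=\dim W$. Some $k\times k$ minor of the Jacobian of $\varphi$ is nonzero at some point. Fix the variables that do not index columns of this minor to their values at that point. The resulting map from $\C^k$ still has dense image in $W$. Composition with it embeds the restrictions to $W$ of the polynomials of degree at most $e$ into a space of dimension $\binom{be+k}{k}$. As $e\to\infty$, these restrictions form a space of dimension $(\deg W+o(1))e^k/k!$. Hence $\deg W\le b^k$.
\end{proof}

\subsection{Algebraic circuits}

Circuits have addition and multiplication gates of fan-in two, and their leaves are variables or arbitrary constants. The size is the number of nodes. The \emph{border complexity} $\Lb(f)$ of a complex polynomial $f$ is the least $s$ such that $f$ is a coefficientwise limit of polynomials with circuits of size at most $s$. Over $\C$, the Euclidean and Zariski closures of the image of a polynomial map coincide.

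\begin{definition}[Explicit variety, after \cite{Mul17}]
An \emph{explicit variety of size $s$} is a set
\[
 W=\overline{\{\Psi(x,a):a\in\C^m\}}\subseteq\C[x_1,\dots,x_n]_{\le s},
\]
where $n,m\le s$ and $\Psi(x,y)\in\Q[x,y]$ has total degree at most $s$ and a circuit of size at most $s$. We write $\widehat W$ for the closure of $\C\cdot W$, and we call $W$ an \emph{explicit cone} if $\widehat W=W$.
\end{definition}

We identify polynomials with their coefficient vectors. Every $f\in\widehat W$ has $\deg f\le s$ and $\Lb(f)\le s+2$.

For example, let $x$ be the vector of entries of an $m\times m$ matrix and let $Y$ be an $m^2\times m^2$ matrix of variables. Then $\Psi=\det_m(Yx)$ defines the cone $\Delta[\det,m]$. The other basic example is the universal circuit. The version below follows from the homogeneous one by treating each homogeneous component separately.

\begin{theorem}[Universal circuit \cite{Raz10}]\label{thm:raz}
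For all $n\le s$ there is an explicit cone of size $\poly(s)$ that contains every $n$-variate polynomial $f$ with $\deg f\le s$ and $\Lb(f)\le s$.
\end{theorem}

\section{Forms whose zeros have large degree}\label{sec:forms}

\begin{definition}
A form $g\in\F[z_0,\dots,z_{N-1}]$ of prime degree $\pi$ has \emph{full index} if $\pi$ divides $[\F(z):\F]$ for every $z\in\PP^{N-1}(\Fbar)$ with $g(z)=0$.
\end{definition}

\begin{lemma}[Diagonal forms]\label{lem:diag}
If $\pi\ge N$, then $E_\pi$ has full index over $\Q$.
\end{lemma}

\begin{proof}
Let $E_\pi(z)=0$, and scale $z$ so that its coordinates lie in the number field $L=\Q(z)$. Let $\mathfrak p$ be a prime of $L$ above $2$, with valuation $v:L^*\to\Z$ and ramification index $e_{\mathfrak p}=v(2)$. The nonzero terms $2^iz_i^\pi$ sum to zero, so their least valuation is attained at least twice. Thus for some $i\ne i'$,
\[
 i\,e_{\mathfrak p}+\pi v(z_i)=i'e_{\mathfrak p}+\pi v(z_{i'}).
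\]
So $\pi$ divides $(i-i')e_{\mathfrak p}$. Since $0<|i-i'|<\pi$, it divides $e_{\mathfrak p}$. This holds for every $\mathfrak p$ above $2$. Therefore $\pi$ divides $\sum_{\mathfrak p\mid2}e_{\mathfrak p}f_{\mathfrak p}=[L:\Q]$, where $f_{\mathfrak p}$ is the residue degree.
\end{proof}

\begin{lemma}[Norm forms]\label{lem:norm}
Let $\alpha\in\Fbar$ have prime degree $\pi\ge N$ over $\F$. Then
\[
 R_\alpha(z)=\prod_{\beta}\Bigl(\sum_{i<N}z_i\beta^i\Bigr),
\]
where $\beta$ ranges over the conjugates of $\alpha$, is a form over $\F$ of degree $\pi$ and full index.
\end{lemma}

\begin{proof}
The product is Galois invariant, so its coefficients lie in $\F$. Let $R_\alpha(z)=0$, and scale $z$ to have coordinates in $L=\F(z)$. Some conjugate $\beta$ is a root of a nonzero polynomial over $L$ of degree less than $\pi$. Hence $[L(\beta):L]<\pi$. On the other hand, $\pi=[\F(\beta):\F]$ divides $[L(\beta):L]\cdot[L:\F]$. So $\pi$ divides $[L:\F]$.
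\end{proof}

\section{Explicit Noether normalization}\label{sec:nnl}

The next lemma isolates a common zero using only as many equations as the dimension requires, without leaving the field $\F$.

\begin{lemma}[Cutting down to an orbit]\label{lem:chain}
Let $V\subseteq\PP^{N-1}$ be defined over $\F$, and let $g_1,\dots,g_K$ be forms over $\F$ that have a common zero on $V$. Then there are a common zero $z$, $\F$-irreducible varieties
\[
 V_0\supset V_1\supset\dots\supset V_t\ni z,
\]
and distinct members $h_1,\dots,h_t$ of the list consisting of the $g_j$ and the coordinate functions, such that:
\begin{enumerate}
\item $V_0$ is an $\F$-irreducible component of $V$, and $\dim V_i=t-i$;
\item $\deg V_i\le\deg V_{i-1}\cdot\deg h_i$ for $1\le i\le t$;
\item $\deg V_t=[\F(z):\F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the common zeros on $V$, choose $z$ with the largest number of vanishing coordinates. Let $\mathcal G$ consist of the $g_j$ and the coordinate functions that vanish at $z$. Let $U$ be the zero set of $\mathcal G$ in $V$.

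The set $U$ is finite. Otherwise it would meet every hyperplane, in particular the hyperplane of a coordinate that is nonzero at $z$. A point of that intersection would be a common zero with more vanishing coordinates than $z$.

Let $V_0$ be an $\F$-irreducible component of $V$ containing $z$, and put $t=\dim V_0$. Suppose that $V_{i-1}$ has been chosen and has positive dimension. It is not contained in $U$, so some $h_i\in\mathcal G$ does not vanish identically on it. The components of $V_{i-1}$ over $\Fbar$ are conjugate and $h_i$ is defined over $\F$, so $h_i$ vanishes identically on none of them. Let $V_i$ be an $\F$-irreducible component of $V_{i-1}\cap\{h_i=0\}$ that contains $z$. Fact~\ref{fact:bezout} gives the first two properties.

Since $h_i$ vanishes on $V_i$, it is never chosen again. Finally, $V_t$ is finite and $\F$-irreducible, so it is the Galois orbit of $z$.
\end{proof}

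\begin{theorem}\label{thm:core}
Let $1\le k\le K$, and let $g_1,\dots,g_K$ be forms of full index over $\F$, of prime degrees $\pi_1<\dots<\pi_K$. Let $W\subseteq\Fbar^N$ be defined over $\F$, with
\[
 \dim W\le k\qquad\text{and}\qquad\deg W<\pi_1\cdots\pi_{K-k+1}.
\]
Then the $g_j$ have no common zero on $W_\infty$. In particular they are a system of parameters for $W$.
\end{theorem}

\begin{proof}
Suppose that they have one, and apply Lemma~\ref{lem:chain} to $V=W_\infty$. Let $J$ be the set of indices $j$ for which $g_j$ occurs among $h_1,\dots,h_t$. Then $|J|\le t\le k-1$. The other $h_i$ are linear, so
\[
 [\F(z):\F]\;\le\;\deg W\cdot\prod_{j\in J}\pi_j .
\]
All the $g_j$ vanish at $z$ and have full index. Hence each of the distinct primes $\pi_1,\dots,\pi_K$ divides $[\F(z):\F]$, and
\[
 [\F(z):\F]\;\ge\;\prod_{j=1}^K\pi_j .
\]
It follows that $\deg W\ge\prod_{j\notin J}\pi_j$. This product has at least $K-k+1$ factors, so it is at least $\pi_1\cdots\pi_{K-k+1}$, a contradiction. The last assertion follows from Lemma~\ref{lem:hilbert}.
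\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Combine Theorem~\ref{thm:core} with Lemma~\ref{lem:diag}. For the final statement, note that $K-k+1>\log D/\log P$, so that $P^{K-k+1}>D$.
\end{proof}

\begin{remark}[Finite fields]\label{rem:finite}
Over $\F_q$, use Lemma~\ref{lem:norm} in place of Lemma~\ref{lem:diag}. An irreducible polynomial of degree $\pi$ can be found deterministically in time $\poly(\pi,q)$ \cite{Sho90}. If $A$ is its companion matrix, then $R_\alpha(z)=\det(\sum_iz_iA^i)$. Thus Theorem~\ref{thm:universal} holds for varieties over $\F_q$, with efficiently computable parameters defined over $\F_q$ itself.
\end{remark}

The same cutting lemma shows that no other choice of forms does significantly better.

\begin{proposition}[Optimality]\label{prop:tight}
Let $1\le k\le K<N$, and let $g_1,\dots,g_K\in\F[z_0,\dots,z_{N-1}]$ be forms of degree at most $\delta$. There is a cone defined over $\F$, of dimension $k$ and degree at most $\delta^{K-k+1}$, for which they are not a system of parameters.
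\end{proposition}

\begin{proof}
Let $V\subseteq\PP^{N-1}$ be a coordinate subspace of dimension $K$. Any $K$ forms have a common zero on $V$, so Lemma~\ref{lem:chain} applies, with $t=K$ and $\deg V_0=1$. The cone over $V_{K-k+1}$ has dimension $k$ and degree at most $\delta^{K-k+1}$. It contains a line on which all the $g_j$ vanish, so the map $(g_1,\dots,g_K)$ is not finite on it.
\end{proof}

\section{From hitting sets to few parameters}\label{sec:compress}

\begin{theorem}\label{thm:compress}
Let $W$ be an explicit variety of size $s$ and dimension at most $k$, where $k\ge1$. Let $\lambda=(\lambda_0,\dots,\lambda_{M-1})$ be linear functionals with rational coefficients such that $\lambda(f)\ne0$ for every nonzero $f\in\widehat W$. Let $P\ge\max(M,2)$, put
\[
 K=k+\left\lfloor \frac{k\log s}{\log P}\right\rfloor,
\]
and let $P\le\pi_1<\dots<\pi_K$ be primes.
\begin{enumerate}
\item The $K$ forms $f\mapsto\sum_{i<M}2^i\lambda_i(f)^{\pi_j}$ are a system of parameters for $W$.
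\item If $W$ is a cone, then for every nonzero $f\in W$ there is a $j\le K$ with $\sum_{i<M}2^{i/\pi_j}\lambda_i(f)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W'\subseteq\C^M$ be the closure of $\lambda(W)$. It is the closure of the image of $a\mapsto\lambda(\Psi(x,a))$, a map of degree at most $s$ with rational coefficients. So $\dim W'\le k$, and by Lemma~\ref{lem:degree}, $W'$ is defined over $\Q$ and
\[
 \deg W'\le s^k<P^{K-k+1}.
\]
Thus Theorem~\ref{thm:core} applies to $W'$, for any forms of full index and degrees $\pi_1,\dots,\pi_K$.

For the first part, $W_\infty$ lies in the projectivization of $\widehat W$, on which the $\lambda_i$ have no common zero. By Lemma~\ref{lem:hilbert}, the coordinate ring of $W$ is finite over the subring generated by the $\lambda_i$. This subring is the coordinate ring of $W'$. By Theorem~\ref{thm:core} and Lemma~\ref{lem:diag}, it is in turn finite over the subring generated by the $E_{\pi_j}(\lambda)$. Finiteness is transitive.

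For the second part, $\alpha_j=2^{1/\pi_j}$ has degree $\pi_j$ over $\Q$ by Eisenstein's criterion. Suppose that all $K$ sums vanish for a nonzero $f\in W$. The $j$th sum is a factor of $R_{\alpha_j}(\lambda(f))$. So $\lambda(f)$ is a nonzero point of the cone $W'$ at which all the $R_{\alpha_j}$ vanish. This contradicts Theorem~\ref{thm:core} and Lemma~\ref{lem:norm}.
\end{proof}

The first $K$ primes that are at least $P$ do not exceed the $(P+K)$th prime. They are therefore $O((P+K)\log(P+K))$, and can be found by trial division. Theorem~\ref{thm:compress-intro} follows by taking for $\lambda$ the evaluations at the points of $H$, and $P=\max(|H|,\lceil s^{1/\varepsilon}\rceil,2)$. Taking for $\lambda$ the coefficients themselves gives the following.

\begin{corollary}[NNL in polynomial time]\label{cor:poly}
Fix $\varepsilon>0$. Let $W$ be an explicit variety of size $s$ and dimension at most $k\le s$, whose members are supported on a given set of $N$ monomials. A system of at most $(1+\varepsilon)k$ homogeneous parameters for $W$ can be constructed deterministically in time $\poly(s,N)$. Each parameter has degree $\poly(s,N)$, has $N$ terms, and has integer coefficients of at most $N$ bits.
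\end{corollary}

\section{A curve that hits the closure}\label{sec:curve}

To apply Theorem~\ref{thm:compress} to every explicit variety we need functionals $\lambda$ with $M$ subexponential. This is the only place where a lower bound is used.

\begin{theorem}[OpenAI \cite{OAI26}]\label{thm:per}
There is a constant $c>0$ such that, for all sufficiently large $\mu$, the $\mu\times\mu$ permanent over $\C$ satisfies
\[
 \Lb(\per_\mu)\ge2^{\,c(\log\mu)^2/(\log\log\mu)^2}.
\]
\end{theorem}

We use this statement as it is reported in \cite{Goe26,Nul26}, and we have not checked its proof. According to these sources the preprint is unrefereed, and its machine-checked part covers exact circuits only. The statement is unaffected by polynomial changes in the definition of size. Any superpolynomial lower bound on $\Lb(\per_\mu)$ would give the results below with $s^{\varepsilon}$, for each fixed $\varepsilon>0$, in place of $s^{o(1)}$.

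The next lemma is a weak form of B\"urgisser's theorem on factors \cite{Bur04}. We include the short proof.

\begin{lemma}[Roots in the closure]\label{lem:root}
Let $g\in\C[w_1,\dots,w_m,t]$ be nonzero, with $\Lb(g)\le S$ and $\deg_tg\le S$. If $g(w,h(w))=0$ for a polynomial $h$ of degree at most $\mu$, then $\Lb(h)\le(Sm\mu)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $e$ be the multiplicity of the root $t=h(w)$, and put $g_1=\partial_t^{\,e-1}g$. By interpolation, $g_1$ is a linear combination of the shifts $g(w,t+i)$ for $0\le i\le S$. Hence $\Lb(g_1)=O(S^2)$. We have $g_1(w,h(w))=0$ and $(\partial_tg_1)(w,h(w))\ne0$. After translating $w$, at a cost of $O(m)$ nodes, we may assume that $\xi=(\partial_tg_1)(0,h(0))$ is nonzero.

Define $u_0=h(0)$ and $u_{i+1}=u_i-g_1(w,u_i)/\xi$. Let $\mathfrak m=(w_1,\dots,w_m)$. If $\eta=u_i-h$ lies in $\mathfrak m^{i+1}$, then Taylor expansion gives $g_1(w,h+\eta)\equiv\xi\eta\pmod{\mathfrak m^{i+2}}$, so $u_{i+1}-h\in\mathfrak m^{i+2}$. By induction, $h$ is the truncation of $u_\mu$ to degree $\mu$.

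Run the same iteration, with the same $u_0$ and $\xi$, on a sequence of circuits of size $O(S^2+m)$ that converges to $g_1$. Truncation to degree $\mu$ multiplies the size by $O(\mu^2)$, so the results have circuits of size $(Sm\mu)^{O(1)}$. Their coefficients depend polynomially on those of the approximating polynomials, whose degrees are bounded. So the results converge to $h$.
\end{proof}

\begin{proposition}\label{prop:curve}
Given $n\le S$, one can compute an integer $M$ and a curve $\gamma\in\Z[t]^n$ with the following properties.
\begin{enumerate}
\item For every nonzero $f\in\C[x_1,\dots,x_n]$ with $\deg f\le S$ and $\Lb(f)\le S$, the polynomial $f(\gamma(t))$ is nonzero and has degree less than $M$.
\item $\log M\le2^{O(\sqrt{\log S}\,\log\log S)}$, and $\log M/\log S\to\infty$.
\item The computation takes space $\poly(\log M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $S$ exceeds a large constant. For a constant $A$ to be fixed below, choose an integer $u$ between $A\sqrt{\log S}\log\log S$ and twice that number. Put $\mu=2^u$ and $m=\mu^2$. Then $\mu\le S$ and $\log u\le\log\log S$. Let $q$ be a prime with $m\le q\le2m$.

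\paragraph{The generator.}
For $1\le i\le n$, let $\phi_i\in\F_q[X]$ have the binary digits of $i$ as its coefficients. These polynomials are distinct and have degree at most $\log n$. Take $\ell=mq$ variables $w_{a,b}$, for $0\le a<m$ and $b\in\F_q$. Let $G_i(w)$ be the permanent of the $\mu\times\mu$ matrix whose $a$th entry is $w_{a,\phi_i(a)}$. Two different $G_i$ share at most $\log n$ variables.

We claim that $f(G_1,\dots,G_n)\ne0$. If not, there is an $i$ such that $f(G_1,\dots,G_{i-1},x_i,\dots,x_n)$ is nonzero but becomes zero under the substitution $x_i=G_i$. Fix $x_{i+1},\dots,x_n$, and the $w$-variables that do not occur in $G_i$, to constants that keep this polynomial nonzero. We obtain a nonzero polynomial $g(w,x_i)$ in $m+1$ variables with $g(w,\per_\mu(w))=0$.

Each $G_j$ with $j<i$ has become a multilinear polynomial in at most $\log n$ variables, which has a circuit of size $O(n)$. So $\Lb(g)\le S+O(n^2)$, and $g$ has degree at most $S$ in $x_i$. Lemma~\ref{lem:root} gives $\Lb(\per_\mu)\le S^{c_1}$ for an absolute constant $c_1$. Theorem~\ref{thm:per} gives $\Lb(\per_\mu)\ge S^{cA^2}$. Choosing $A$ with $cA^2>c_1$ proves the claim.

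\paragraph{The curve.}
Put $B=S\mu+1$ and $M=B^\ell$. Substitute $t,t^B,\dots,t^{B^{\ell-1}}$ for the $\ell$ variables, and let $\gamma_i(t)$ be the image of $G_i$. The polynomial $f(G_1,\dots,G_n)$ has degree less than $B$. So its monomials are sent to distinct powers of $t$, with exponents less than $M$. This proves the first property.

The second property follows from $\mu^4\log S\le\log M\le2\mu^4\log B$. For the third, each $\gamma_i$ is a sum of $\mu!$ powers of $t$. They can be listed by running through the permutations, and each exponent has $O(\log M)$ bits.
\end{proof}

\section{Construction for $\VPbar$ in subexponential time}\label{sec:main}

On input $n,k\le s$ the algorithm proceeds as follows.

\begin{enumerate}
\item Compute $M$ and $\gamma$ from Proposition~\ref{prop:curve}, with $S=s+2$.
\item Put $K=k+\lfloor k\log s/\log M\rfloor$, and find the first $K$ primes $\pi_1<\dots<\pi_K$ that are at least $M$.
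\item Output $\gamma$ and $\pi_1,\dots,\pi_K$.
\end{enumerate}

In step 2 the logarithms may be rounded to integers in the direction that increases $K$. This does not affect any of the claims below.

Write $\lambda_i(f)$ for the coefficient of $t^i$ in $f(\gamma(t))$. The output specifies the forms and the points
\[
 \Phi_j(f)=\sum_{i<M}2^i\,\lambda_i(f)^{\pi_j}
 \qquad\text{and}\qquad
 v_j=\gamma\bigl(2^{1/\pi_j}\bigr)\in\R^n
 \qquad(1\le j\le K).
\]

\begin{theorem}[Main theorem]\label{thm:main}
There is a function $\Lambda(s)=2^{O(\sqrt{\log s}\log\log s)}=s^{o(1)}$ such that the algorithm runs in space $\Lambda$ and time $2^{\Lambda}$, and $\pi_K\le2^\Lambda$. Moreover $K\le(1+o(1))k$ as $s\to\infty$. For every explicit variety $W$ of $n$-variate polynomials, of size $s$ and dimension at most $k$, the following hold.
\begin{enumerate}
\item $\Phi_1,\dots,\Phi_K$ are a system of parameters for $W$. They have integer coefficients, and can be evaluated with $2^\Lambda$ arithmetic operations given black-box access to $f$.
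\item If $W$ is a cone, then $\{v_1,\dots,v_K\}$ is a hitting set for $W$. Every hitting set for $W$ has at least $\dim W$ points.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove correctness and then bound the resources.

\paragraph{Correctness.}
The $\lambda_i$ are linear functionals with integer coefficients. Every nonzero $f\in\widehat W$ has degree and border complexity at most $S$, so Proposition~\ref{prop:curve} gives $(\lambda_0(f),\dots,\lambda_{M-1}(f))\ne0$. Hence Theorem~\ref{thm:compress} applies with $P=M$. Its first part says that the $\Phi_j$ are a system of parameters. Since $f(\gamma(t))$ has degree less than $M$,
\[
 f(v_j)=\sum_{i<M}2^{i/\pi_j}\lambda_i(f),
\]
so its second part says that the $v_j$ are a hitting set when $W$ is a cone. Fewer than $\dim W$ linear forms always have a common nonzero zero on a cone $W$, which gives the lower bound.

\paragraph{Complexity.}
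Since $\log M/\log s\to\infty$, we have $K\le(1+o(1))k$. In particular $K=O(M)$, so $\pi_K=O(M\log M)$, and trial division finds the primes one after another in space $O(\log M)$. With Proposition~\ref{prop:curve}, the total space is $\poly(\log M)$, and the time is at most exponential in the space.

To evaluate the $\Phi_j$, query $f$ at the integer points $\gamma(0),\dots,\gamma(M-1)$, interpolate to obtain the $\lambda_i(f)$, and form the $K$ sums. This takes $\poly(M)$ operations. All the stated bounds now follow from the estimate for $\log M$ in Proposition~\ref{prop:curve}.
\end{proof}

This proves Theorem~\ref{thm:nnl-intro}; for $\Delta[\det,m]$ take $s=\poly(m)$ and $k=m^4$. Taking $k=\dim W$ gives the claim about explicit cones in Theorem~\ref{thm:hit-intro}. The rest of that theorem is the following.

\begin{corollary}\label{cor:vpbar}
Given $n\le s$, one can construct in space $s^{o(1)}$ and time $2^{s^{o(1)}}$ a set of $\poly(s)$ points that hits every nonzero $f\in\C[x_1,\dots,x_n]$ with $\deg f\le s$ and $\Lb(f)\le s$. Each point lies in $\Z[2^{1/\pi}]^n$ for some prime $\pi\le2^{s^{o(1)}}$.
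\end{corollary}

\begin{proof}
By Theorem~\ref{thm:raz}, all these polynomials lie in an explicit cone of size $s'=\poly(s)$. Its dimension is at most $s'$. Apply Theorem~\ref{thm:main} with size $s'$ and $k=s'$.
\end{proof}

\end{document}
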